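\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Sharp constraints in adsorption-desorption kinetics: lattice geometry and diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability of adsorption-desorption kinetics is studied for lattice gases whose rates obey detailed balance but may be negative, as happens with truncated expansions. For an immobile adsorbate with nearest neighbor rates, the known positivity constraints are proved to be necessary and sufficient for stability on the honeycomb and all hypercubic lattices. On the triangular lattice exactly two of the seven can be relaxed. With fast diffusion all the constraints reduce to one: the sticking coefficient per vacant site must have a positive lower bound. This is proved in every dimension, for every finite range interaction and at every temperature, including phase coexistence. When the condition fails, the limiting growth rate of the instability is obtained exactly. When it holds, strictly positive rates are constructed with the same isotherms, sticking coefficient and mobile desorption rate.
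\end{abstract}

\maketitle

\section{INTRODUCTION}

Sticking and thermal desorption experiments probe the exchange of particles between a gas and a surface. They are commonly interpreted with the kinetic lattice gas model, which combines the single site dynamics of Glauber \cite{Glauber} with the hopping dynamics of Kawasaki \cite{Kawasaki}. In the formulation of Kreuzer and co-workers \cite{Kreuzer}, the rates are expanded in the occupation numbers of the surrounding sites. Detailed balance leaves half of the coefficients free, so a relation between adsorption and desorption has to be postulated.

Manzi, Belardinelli, Costanza and Pereyra \cite{Manzi} pointed out that such a relation can make some rates negative. For an immobile adsorbate on a chain they wrote down the inequalities that prevent this. They exhibited anomalous observables for two linear relations that violate the inequalities, and proposed an inverse relation that satisfies them. They expected their conclusions to be independent of the dimension, and left open the treatment of higher dimensions, longer interactions and diffusion. Later work compared eight dynamic schemes, exactly on the chain \cite{Hard} and by simulation in two dimensions \cite{Huespe}. Godr\`eche mapped the region of positive rates for irreversible Ising dynamics \cite{Godreche}.

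Nonnegative rates are needed to define a Markov process. It is a different question whether a negative rate must spoil the approach to equilibrium, or must produce observables that no Markov process could give. In network theory, Zelazo and B\"urger showed that a graph Laplacian tolerates a negative weight up to a threshold set by an effective resistance \cite{Zelazo}, and there are extensions to several negative weights \cite{Song}. Those criteria concern a fixed graph. For a lattice gas the graph has $2^N$ vertices, a finite fraction of its edges are negative, and the answer must be uniform in the number of sites $N$.

The purpose of this paper is to answer that question, including the three extensions left open in Ref.~\cite{Manzi}. A stability margin $\epsilon(\Gamma)$ is defined for each hopping rate $\Gamma$. Let $Q_k$ be the adsorption rate with $k$ occupied neighbors, and let $S$ be the sticking coefficient at coverage $\theta$. The main results are
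\[
\epsilon(0)=\min_k Q_k ,\qquad
\lim_{\Gamma\to\infty}\epsilon(\Gamma)=\inf\frac{S}{1-\theta}.
\]
The first formula holds for nearest neighbor models on hypercubic and several other lattices, but fails on the triangular lattice. The second holds for all finite range models, with no assumption about phase transitions. To my knowledge neither has been obtained before.

Section II defines the model and the margin. Sections III and IV treat immobile and mobile adsorbates. Section V shows that the condition found for fast diffusion also characterizes the sticking coefficients attainable with positive rates. Section VI applies the results to the chain and to the linear relations, and Section VII contains the conclusions.

\section{THE LATTICE GAS WITH RATES OF ARBITRARY SIGN}

Consider a periodic box of side $L$ in $\mathbb Z^d$, with $N=L^d$ sites, occupations $n_i\in\{0,1\}$ and $M=\sum_i n_i$ particles. Any Bravais lattice takes this form once a basis is chosen. The equilibrium distribution is
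\begin{equation}
P_0(n)\propto \zeta^{M}e^{-U(n)},\qquad \zeta=e^{-\beta E_s}.
\end{equation}
Here $E_s$ is the single particle energy, and $U$ is the lateral interaction in units of $k_BT=1/\beta$. It is finite, translation invariant and of finite range, and may contain many-body terms. Averages over $P_0$ are written $\langle\cdot\rangle$.

Let $n^i$ denote $n$ with site $i$ flipped, and $n^{ij}$ denote $n$ with $n_i$ and $n_j$ exchanged. The \emph{environment} of $i$ is the configuration on the other sites within a fixed range $r$. Filling $i$ increases $U$ by a function $\Delta_i$ of the environment, which vanishes when the environment is empty.

The adsorption rate $a_i$ and the desorption rate $b_i$ are real functions of the environment, the same at every site. They satisfy detailed balance,
\begin{equation}
a_i=\zeta e^{-\Delta_i}b_i .
\label{db}
\end{equation}
Their values in the empty and full environments are $a_e,b_e$ and $a_f,b_f$. Particles also hop along a translation invariant set of bonds of bounded length, which includes those of $\mathbb Z^d$. The hopping rates are $\Gamma h_{ij}$ with $\Gamma\ge0$. The $h_{ij}$ are strictly positive, local, translation invariant and in detailed balance with $P_0$.

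In terms of $f=P/P_0$ the master equation is $df/dt=\cL f$. Whatever the signs of the rates, $\cL$ is symmetric for the scalar product $\langle ff'\rangle$, and
\begin{align}
\cE(f)&\equiv-\langle f\cL f\rangle=\cA(f)+\Gamma\cK(f),\\
\cA(f)&=\sum_i\langle(1-n_i)a_i[f(n^i)-f(n)]^2\rangle,\\
\cK(f)&=\frac12\sum_{\langle ij\rangle}\langle h_{ij}[f(n^{ij})-f(n)]^2\rangle .
\end{align}
Thus $P_0$, which gives the correct isotherm, is always stationary. What may fail is its stability. The largest eigenvalue $\Lambda_L\ge0$ of $\cL$ is the maximum of $-\cE(f)/\langle f^2\rangle$. If $\Lambda_L>0$, some initial probability distributions evolve into exponentially growing solutions. The kinetics is called \emph{stable} if $\Lambda_L=0$ for all large $L$.

Let $\cG$ be the form $\cA$ of the Langmuir kinetics $a_i\equiv1$ for the same $P_0$. It vanishes only on constants. Define the \emph{stability margin}
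\begin{equation}
\epsilon(\Gamma)=\liminf_{L\to\infty}\ \inf_{f\ne{\rm const}}\frac{\cE(f)}{\cG(f)} .
\end{equation}
If $\epsilon<0$ the kinetics is unstable. If $\epsilon>\epsilon'>0$, then on every large lattice all normalized solutions converge to $P_0$. By the min-max principle, each relaxation rate is then at least $\epsilon'$ times the corresponding Langmuir rate. The margin is nondecreasing in $\Gamma$ and is at least $a_{\min}$, the smallest adsorption rate.

Two tools are used repeatedly. The first is a \emph{shift}. Replacing $a_i$ by $a_i-c$, with $b_i$ adjusted through Eq.~(\ref{db}), changes $\cE$ into $\cE-c\cG$ and $\epsilon$ into $\epsilon-c$.

The second is the comparison by paths of Diaconis and Saloff-Coste \cite{DSC}. Suppose that every flip, at any site $i$, can be reproduced by at most $R$ transitions from a family $\mathcal T$, all within distance $R$ of $i$. Then
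\begin{equation}
(\cG+\cK)_{\mathcal T}\ge c_0\,\cG ,
\label{paths}
\end{equation}
where the left side keeps only the transitions in $\mathcal T$, and $c_0>0$ is independent of $L$ and of the values of $a_i$. To see this, write $f(n^i)-f(n)$ as a sum along the path and apply the Cauchy--Schwarz inequality. The weight $P_0$ changes by a bounded factor along a path. Each transition belongs to boundedly many paths, since it locates $i$ within a bounded region and determines $n$ outside such a region.

\section{CONSTRAINTS FOR AN IMMOBILE ADSORBATE}

Take $\Gamma=0$ and a nearest neighbor interaction $V$ on a lattice of coordination $z$. Lattices with two sites per cell are also allowed in this section. The \emph{count} of a site is its number of occupied neighbors, and the rates at count $k$ are $a_i=Q_k$ and $b_i=Q_k'$. The constraints of Ref.~\cite{Manzi} are $Q_k\ge0$, with
\[
Q_0=A_0,\quad Q_1=A_0+A_1,\quad Q_2=A_0+2A_1+A_2
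\]
in terms of the expansion coefficients on the chain.

Suppose that the infinite lattice has a configuration in which every site, occupied or not, has count $k$. Restrict it to the periodic box and let $f$ be its indicator function. Then $\cE(f)/\langle f^2\rangle$ is the sum of the rates out of that configuration. All but $O(L^{d-1})$ of them equal $Q_k$ or $Q_k'$. Hence $Q_k<0$ implies
\begin{equation}
\liminf_{L\to\infty}\Lambda_L/N\ge\min(|Q_k|,|Q_k'|)>0 .
\label{frozen}
\end{equation}
Applying this after a shift by any $c>Q_k$ gives $\epsilon(0)\le Q_k$, for either sign of $Q_k$.

Such configurations can be built from modular labels of the kind used for perfect codes \cite{GW}. On $\mathbb Z^d$, give the site $x$ the label $\sum_{\mu=1}^d(2\mu-1)x_\mu$ modulo $4d$. On the bcc lattice, with bonds $(\pm1,\pm1,\pm1)$, use $x_1+2x_2+4x_3$ modulo $16$. In both cases the neighbors of a site carry each label of the opposite parity exactly once. Occupying the labels $0,\dots,2k-1$ gives count $k$ everywhere.

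In the honeycomb ($d=2$) and diamond ($d=3$) lattices, the first site of cell $x$ is joined to the second sites of the cells $x,x-e_1,\dots,x-e_d$. Label both sites of a cell by $\sum_\mu\mu x_\mu$ modulo $d+1$. Each site sees every label once, so it suffices to occupy $k$ labels. Since $\epsilon\ge a_{\min}$, this proves the following.

\emph{Result 1. On the hypercubic lattices of all dimensions, and on the honeycomb, bcc and diamond lattices,}
\begin{equation}
\epsilon(0)=\min_{0\le k\le z}Q_k .
\end{equation}
\emph{The kinetics is stable if and only if all $Q_k\ge0$. Any violation produces a growth rate proportional to $N$.}

Consider now the triangular lattice, with bonds $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$. The empty and full configurations have counts $0$ and $6$. Occupying the rows $x_2\equiv0$ modulo $3$ gives count $2$, and the complement gives count $4$. With the label $x_1+2x_2$ modulo $8$, a site of label $t$ sees every label except $t$ and $t+4$. Occupying the labels $0,1,2,3$ therefore gives count $3$. So $\epsilon(0)\le q$, where
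\[
q=\min(Q_0,Q_2,Q_3,Q_4,Q_6).
\]

The counts $1$ and $5$ behave differently. Call a flip \emph{good} if its count is neither $1$ nor $5$. On the infinite lattice, call the flip of $i$ \emph{blocked} if no finite sequence of good flips leads from $n$ to $n^i$. This property does not depend on $n_i$. It will be shown that no flip is blocked.

Suppose otherwise, and put a marker on a site $i$ whose flip is blocked. Its count is $1$ or $5$. For a neighbor $l$, consider the sequence
\[
n\to n^l\to (n^l)^i\to n^i .
\]
The middle step has even count and is good. Therefore the flip of $l$ is blocked for one of the two values of $n_i$. Writing $k'(l)$ for the number of occupied neighbors of $l$ other than the marked site, one obtains
\begin{equation}
k'(l)\in\{0,1,4,5\}.
\label{marker}
\end{equation}
Moreover, the marker can be moved to $l$, provided $n_i$ is given the value that makes the count of $l$ odd.

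Exchanging particles and vacancies preserves good flips, so assume that the marked site has count $1$. Call its occupied neighbor $j$ the \emph{partner}. There are three steps.

(i) The count remains $1$ when the marker moves. If $l=j$, or if $l$ is not adjacent to $j$, the two common neighbors of $i$ and $l$ are empty. Then $k'(l)\le3$, and Eq.~(\ref{marker}) gives $k'(l)\le1$. If $l$ is adjacent to $j$, the only alternative to $k'(l)=1$ is $k'(l)=4$. In that case the three neighbors of $l$ at graph distance two from $i$ are occupied. One of them is adjacent to $j$, so $k'(j)=1$, and moving the marker to $j$ sets $n_i=0$. Now $l$ has exactly three occupied neighbors other than the marked site, contrary to Eq.~(\ref{marker}).

(ii) Once the marked site is emptied, each neighbor of the partner is empty and has the partner as its only occupied neighbor. Indeed, move the marker to a common neighbor of $i$ and $j$. That site is empty. By (i), the move sets $n_i=0$ and keeps $j$ as partner. Repeating this carries the marker around $j$ with no further change in the configuration.

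(iii) Let $o$ be the neighbor of $i$ opposite to $j$. By (ii), $k'(j)=0$, so moving the marker to $j$ sets $n_i=1$ and makes $i$ the partner. Applying (ii) there shows that $o$ has no occupied neighbor other than $i$. Since $o$ is not adjacent to $j$, the original configuration had $k'(o)=0$. Return to it and move the marker from $i$ to $o$ instead. Again $i$ becomes the partner, but its unmarked neighbor $j$ is occupied. This contradicts (ii).

Every flip can thus be reproduced by good flips. Whether a given finite sequence works depends on finitely many occupations. By compactness of the configuration space, finitely many sequences suffice for all flips at the origin. Their translates also work in every large periodic box, so Eq.~(\ref{paths}) applies to the good flips. If $q'=\min(Q_1,Q_5)<q$, it gives $\cE-q'\cG\ge c_0(q-q')\cG$.

\emph{Result 2. On the triangular lattice $\epsilon(0)=q$ if $q'\ge q$, and otherwise}
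\begin{equation}
q'+c_0(q-q')\le\epsilon(0)\le q ,
\end{equation}
\emph{where $c_0>0$ depends only on $\beta E_s$ and $\beta V$. The constraints for $k=0,2,3,4,6$ are necessary for stability. If they hold strictly, $Q_1$ and $Q_5$ can both be negative while the margin stays positive.}

\section{CONSTRAINTS FOR A MOBILE ADSORBATE}

Return to general interactions and rates. Even slow hopping changes the constraints. Center on an empty site $i$ a cube that contains its environment and has more than twice as many sites. The cube holds enough vacancies to empty the environment, or enough particles to fill it. One can do this by hopping inside the cube, then adsorb at $i$, and then hop to $n^i$. Equation (\ref{paths}) therefore applies to the hops together with the flips in empty or full environments. Applied to $\cE-a_{\min}\cG$, it gives
\begin{equation}
\epsilon(\Gamma)\ge a_{\min}+c_0\min(a_e-a_{\min},\,a_f-a_{\min},\,\Gamma).
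\label{slow}
\end{equation}
If $\Gamma$, $a_e$ and $a_f$ are positive, all the other rates may be slightly negative. The rest of this section determines how far this freedom extends.

A \emph{Gibbs state} of activity $\xi\in(0,\infty)$ will mean a translation invariant probability measure $\nu$ on the infinite lattice such that
\begin{equation}
\nu[n_0e^{\Delta_0}\phi]=\xi\,\nu[(1-n_0)\phi]
\label{dlr}
\end{equation}
for every local $\phi$ independent of $n_0$. Such states exist for every $\xi$. By the variational principle \cite{LR}, they are exactly the translation invariant measures that maximize the entropy per site, minus $U$ per site, plus $\theta\ln\xi$, where $\theta=\nu[n_0]$.

It follows that the coverage determines the activity. Two Gibbs states of equal coverage must have the same entropy minus energy. Each is then a Gibbs state for both activities, which coincide by Eq.~(\ref{dlr}).

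As in Ref.~\cite{Manzi}, the sticking coefficient is identified with the mean adsorption rate. By Eqs.~(\ref{db}) and (\ref{dlr}) it also fixes the mean desorption rate:
\begin{equation}
S(\nu)=\nu[(1-n_0)a_0],\qquad \nu[n_0b_0]=\frac{\xi}{\zeta}S(\nu).
\label{stick}
\end{equation}
Letting $\nu$ range over the Gibbs states of all activities, define
\begin{align}
s_*&=\inf_\nu\frac{S(\nu)}{1-\theta},\\
g&=\max\Big\{0,\ \sup_\nu\Big[-S(\nu)\big(1+\sqrt{\xi/\zeta}\,\big)^2\Big]\Big\}.
\end{align}
Given all the other sites, a site is occupied with probability $O(\xi)$ and vacant with probability $O(1/\xi)$. The limits $\xi\to0$ and $\xi\to\infty$ thus give
\begin{equation}
s_*\le\min(a_e,a_f),\qquad g\ge\max(-a_e,-b_f).
\label{ends}
\end{equation}

\emph{Result 3. For every model of Section II and every $\Gamma\ge0$,}
\begin{equation}
\epsilon(\Gamma)\le s_*,\qquad \liminf_{L\to\infty}\Lambda_L/N\ge g .
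\label{bounds}
\end{equation}
\emph{Both bounds become exact for fast diffusion:}
\begin{equation}
\lim_{\Gamma\to\infty}\epsilon(\Gamma)=s_*,\qquad
\lim_{\Gamma\to\infty}\limsup_{L\to\infty}\frac{\Lambda_L}{N}=g .
\label{limits}
\end{equation}

\subsection{Bounds valid at every hopping rate}

Let $\nu_L$ be the marginal of a Gibbs state on a cube of side $L$. Identify the cube with the periodic box and set
\[
f=(-1)^M\sqrt{\nu_L/P_0},\qquad\langle f^2\rangle=1 .
\]
By Eq.~(\ref{dlr}), adding a particle farther than $r$ from the faces multiplies $f$ by $-\sqrt{\xi/\zeta}$. A hop between two such sites leaves $f$ unchanged. Any other flip or hop multiplies $f$ by a bounded factor, because the single site conditional probabilities of $\nu_L$ and $P_0$ are bounded away from $0$ and $1$. Hence, for fixed $\nu$ and $\Gamma$,
\begin{equation}
\cE(f)=NS(\nu)\big(1+\sqrt{\xi/\zeta}\,\big)^2+O(L^{d-1}).
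\end{equation}
This proves the second bound in Eq.~(\ref{bounds}). A shift by $c>S(\nu)/(1-\theta)$ makes the right side negative for large $L$. Thus $\epsilon\le c$, which proves the first.

\subsection{Rates averaged over a block}

Take a cube $B$ with $v=\ell^d$ sites and fix the configuration $\tau$ outside it. Given $\tau$, let $p_m$ be the equilibrium probability of $m$ particles in $B$, and let $\pi_m$ be the corresponding canonical distribution. Put
\[
\alpha_m=\pi_m\Big[\sum_{i\in B}(1-n_i)a_i\Big],\quad
\sigma_m=\pi_m\Big[\sum_{i\in B}n_ib_i\Big].
\]
Summing detailed balance over the configurations gives
\begin{equation}
p_m\alpha_m=p_{m+1}\sigma_{m+1}.
\label{block}
\end{equation}
Set $x_m=\sqrt{\max(-\alpha_m,0)}$ and $y_m=\sqrt{\max(-\sigma_m,0)}$, with $x_{-1}=y_{v+1}=0$, and let
\[
\kappa_m=x_m(x_m+y_{m+1})+y_m(x_{m-1}+y_m).
\]
The claim is that, for any $s<s_*$ and $\eta>0$, all sufficiently large $\ell$ satisfy
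\begin{equation}
\alpha_m\ge s(v-m),\qquad \kappa_m\le(g+\eta)v
\label{claim}
\end{equation}
for every $\tau$ and $m$. If not, there is a sequence of violations with $\ell\to\infty$ and $m/v\to\theta$. Three cases must be excluded.

Suppose first that $0<\theta<1$. Here one needs a form of the equivalence of ensembles \cite{Georgii}, and a short derivation that allows for coexistence is included. For a local $\phi$ independent of $n_0$, with translates $\phi_i$, let
\[
X_\phi=\frac1v\sum_{i\in B}n_ie^{\Delta_i}\phi_i,\quad
Y_\phi=\frac1v\sum_{i\in B}(1-n_i)\phi_i,
\]
and $J=X_\phi Y_1-Y_\phi X_1$. If $n_i=1$ and $n_j=0$, then
\[
\pi_m(n)e^{\Delta_i(n)}=\pi_m(n^{ij})e^{\Delta_j(n^{ij})},
\]
since both sides are the same multiple of the Boltzmann weight with $i$ and $j$ empty. Expanding one factor of $J$, and changing $n$ to $n^{ij}$ in its second term, gives
\begin{multline}
\pi_m[J^2]=\frac1{v^2}\sum_{i\ne j}\pi_m\Big[n_i(1-n_j)e^{\Delta_i}\\
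\times\big\{(J\phi_i)(n)-(J\phi_i)(n^{ij})\big\}\Big].
\end{multline}
The function $J$ is bounded and changes by $O(1/v)$ in an exchange. The function $\phi_i$ changes for only $O(v)$ of the pairs. Hence $\pi_m[J^2]=O(1/v)$, uniformly in $\tau$ and $m$.

Consider the empirical distribution of the configurations seen from the sites of $B$. By compactness its law converges along a subsequence. The limiting law is carried by translation invariant measures of coverage $\theta$ for which $J$ vanishes, for all $\phi$ in a countable spanning set. These measures satisfy Eq.~(\ref{dlr}) with $\xi=\nu[n_0e^{\Delta_0}]/(1-\theta)$. They share one activity, because the coverage determines it. Their average is therefore a Gibbs state $\nu$, and
\[
\alpha_m/v\to S(\nu),\qquad \sigma_m/v\to(\xi/\zeta)S(\nu).
\]
The argument applies with the same $\xi$ to $\pi_{m+1}$. Equation (\ref{block}) for the Langmuir rates then shows that $p_{m-1}/p_m$ and $p_m/p_{m+1}$ tend to $\xi/\zeta$. By Eq.~(\ref{block}) for the given rates, $\alpha_{m-1}/v$ and $\sigma_{m+1}/v$ have the same limits as $\alpha_m/v$ and $\sigma_m/v$, respectively. Thus $\alpha_m/(v-m)\to S(\nu)/(1-\theta)\ge s_*$, and
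\[
\kappa_m/v\to\max(-S(\nu),0)\big(1+\sqrt{\xi/\zeta}\,\big)^2\le g .
\]

Suppose next that $\theta=0$. All but $o(v)$ sites are vacant and have an empty environment. Then $\alpha_m/(v-m)\to a_e$, while $\sigma_m$ and $\sigma_{m+1}$ are $o(v)$. Hence $\kappa_m/v\to\max(-a_e,0)$, and Eq.~(\ref{ends}) excludes a violation.

Suppose finally that $\theta=1$. In the same way $\kappa_m/v\to\max(-b_f,0)\le g$. The first inequality in Eq.~(\ref{claim}) is trivial for $m=v$. For $m<v$, choose a vacancy at random and condition on the positions of the others. The chosen one has $m+1$ possible positions, whose probabilities have bounded ratios. Only $O(v-m)+O(\ell^{d-1})=o(v)$ of them lie within range of another vacancy or of the exterior. Its environment is therefore full with probability tending to one, so $\alpha_m/(v-m)\to a_f\ge s_*$. This completes the proof of Eq.~(\ref{claim}).

\subsection{The limit of fast diffusion}

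The remaining step follows the idea of the one-block estimate used in hydrodynamic limits \cite{KL}. Fix $\ell$ so that Eq.~(\ref{claim}) holds. Let $\langle\cdot\rangle_B$ be the equilibrium average given $\tau$. Let $\cA_B$, $\cG_B$, $\cK_B$ be the forms built with this average from the transitions inside $B$.

Write $f=F+u$, where $F$ takes the value $F_m=\pi_m[f]$ when $B$ holds $m$ particles. Then
\begin{equation}
\cA_B(F)=\sum_{m<v}p_m\alpha_m(F_{m+1}-F_m)^2,
\label{bd}
\end{equation}
and $\cG_B(F)$ is the same sum with $v-m$ in place of $\alpha_m$. Hops inside $B$ connect all configurations with the same $m$. Thus $\cK_B$ is positive definite on the functions whose canonical means all vanish. Only finitely many exterior configurations matter, so
\begin{equation}
\langle u^2\rangle_B+\cG_B(u)\le C_\ell\cK_B(u)=C_\ell\cK_B(f),
\label{gap}
\end{equation}
with $C_\ell$ independent of $\tau$ and $L$.

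Assume $s_*>0$, take $0<s<s_*$, and let $\bar a=\max|a_i|$. Equations (\ref{claim}), (\ref{bd}) and (\ref{gap}) give
\begin{align*}
\cA_B(f)&\ge s\cG_B(F)-2\bar a\sqrt{\cG_B(F)\cG_B(u)}-\bar a\cG_B(u)\\
&\ge-\Gamma_0\cK_B(f),\qquad \Gamma_0=(\bar a+\bar a^2/s)C_\ell .
\end{align*}
Average over $\tau$ and sum over the $N$ translates of $B$. Each site lies in $v$ cubes and each bond in at most $v$, so $\cA+\Gamma_0\cK\ge0$. Thus $s_*>0$ implies $\epsilon(\Gamma)\ge0$ for $\Gamma\ge\Gamma_0$. For a general model, apply this after a shift by any $c<s_*$, which changes $s_*$ into $s_*-c$. It follows that $\epsilon(\Gamma)\ge c$ for large $\Gamma$, proving the first limit in Eq.~(\ref{limits}).

For the second limit, put $\psi_m=\sqrt{p_m}|F_m|$. By Eqs.~(\ref{block}), (\ref{claim}) and (\ref{bd}), and the Cauchy--Schwarz inequality,
\begin{align*}
-\cA_B(F)&\le\sum_{m<v}(x_m\psi_m+y_{m+1}\psi_{m+1})^2\\
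&\le\sum_{m<v}(x_m+y_{m+1})(x_m\psi_m^2+y_{m+1}\psi_{m+1}^2)\\
&=\sum_m\kappa_m\psi_m^2\le(g+\eta)v\langle F^2\rangle_B .
\end{align*}
Since $\cA_B$ is a bounded form, the terms of $\cA_B(f)$ that contain $u$ are at most $\eta v\langle F^2\rangle_B+C\langle u^2\rangle_B$ in absolute value. Using $\langle F^2\rangle_B\le\langle f^2\rangle_B$ and Eq.~(\ref{gap}), and summing over cubes as before, one finds
\[
-\cA(f)\le(g+2\eta)N\langle f^2\rangle+C'\cK(f),
\]
with $C'$ independent of $L$. Hence $\Lambda_L\le(g+2\eta)N$ for $\Gamma\ge C'$. As $\eta$ is arbitrary, Result 3 is proved.

\section{POSITIVE RATES WITH THE SAME STICKING COEFFICIENT}

Stability does not turn a negative rate into a probability. However, the block averages provide a Markov process that can take the place of the given kinetics.

Assume $s_*>0$ and choose $\ell$ so that Eq.~(\ref{claim}) holds with some $s>0$. Define
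\begin{equation}
\tilde a_i=\frac1v\sum_{B\ni i}\frac{\alpha_m}{v-m},\qquad
\tilde b_i=\zeta^{-1}e^{\Delta_i}\tilde a_i .
\label{repair}
\end{equation}
The sum runs over the cubes of side $\ell$ containing $i$. In each term, $m$ counts the particles of $B$ outside $i$, and $\alpha_m$ is evaluated with the actual exterior of $B$. These rates have finite range, do not depend on $n_i$, and obey detailed balance. Moreover $\tilde a_i\ge s>0$.

Consider a translation invariant measure whose conditional distribution in $B$, given the exterior and the particle number, is $\pi_m$. Gibbs states have this property, as do the canonical distributions on a large periodic box. A cube with $m$ particles has $v-m$ vacancies, so it contributes $\alpha_m/v$ to the total adsorption rate of the new kinetics. The mean of $\alpha_m/v$ is the mean of $(1-n_0)a_0$. There is one cube per site, so the old and new mean adsorption rates agree. The desorption rates agree by Eq.~(\ref{stick}), or by Eq.~(\ref{block}) applied to the whole box.

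Conversely, strictly positive rates $\tilde a_i$ of finite range give $S\ge(1-\theta)\min\tilde a_i$. This proves the following.

\emph{Result 4. The sticking coefficient of a model of Section II coincides, in all Gibbs states, with that of a strictly positive finite range kinetics in detailed balance with $P_0$ if and only if $s_*>0$. The rates (\ref{repair}) also preserve the canonical mean adsorption and desorption rates, at every particle number, on every large periodic box.}

The two models have the same isotherm and the same quasi-equilibrium rate equation,
\[
d\theta/dt=S(\nu)(1-\xi/\zeta).
\]
If $s_*>0$ along a temperature ramp, the construction can be made at each temperature, and the mobile thermal desorption spectra coincide as well. For $U=0$, $S/(1-\theta)$ is a polynomial in $\theta$. Result 4 then amounts to the classical theorem of Bernstein and P\'olya \cite{Polya}: a polynomial that is positive on $[0,1]$ has positive Bernstein coefficients in sufficiently high degree.

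\section{THE CHAIN AND THE LINEAR RELATIONS}

On the nearest neighbor chain each Gibbs state is a Markov chain. The two neighbors of a vacancy are occupied independently, with a probability $p$ that covers $(0,1)$ as $\xi$ varies. Thus
\[
s_*=\min_{0\le p\le1}\big[Q_0(1-p)^2+2Q_1p(1-p)+Q_2p^2\big].
\]
The margin is positive for some hopping rate if and only if
\begin{equation}
Q_0>0,\qquad Q_2>0,\qquad Q_1>-\sqrt{Q_0Q_2}.
\label{chain}
\end{equation}
For a mobile adsorbate these conditions replace the inequalities of Ref.~\cite{Manzi}.

The first linear relation considered there, K1, makes each normalized adsorption coefficient beyond the constant term equal to $\gamma$ times the desorption one. On any lattice it reads $a_i/A_0-1=\gamma(b_i/D_0-1)$, where $A_0=a_e>0$ and $D_0=b_e$. Together with Eq.~(\ref{db}) it gives
\begin{equation}
b_i=D_0\frac{1-\gamma}{e^{-\Delta_i}-\gamma},
\label{k1}
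\end{equation}
for $\gamma$ different from all the values of $e^{-\Delta_i}$.

For nearest neighbor interactions put $w=e^{-\beta V}\neq1$. If $\gamma$ lies outside the closed interval between $1$ and $w^z$, all rates are positive. If it lies inside, then $b_f<0$, and Eqs.~(\ref{ends}) and (\ref{bounds}) give an instability for every $\Gamma$. This interval is therefore the exact forbidden region, in every dimension and at every mobility.

The second relation, K2, is $A_2=\gamma A_1$ and $D_2=\gamma D_1$ on the chain. It gives
\[
Q_1=A_0\frac{(1+\gamma)(1+w)}{2+\gamma},\qquad Q_2=A_0(1+\gamma)w .
\]
Some rate is negative exactly when $\gamma<-1$, and then $b_f<0$. For both relations, therefore, the intermediate and the forbidden regions of Ref.~\cite{Manzi} are unstable at every hopping rate.

Competing interactions change this conclusion. On the chain or the square lattice, add a next nearest neighbor interaction $-V$. Then $\Delta_i=0$ in the full environment, so K1 gives $a_e=a_f=A_0$. As $\gamma\to1$, the rates with $\Delta_i\ne0$ tend to zero. By Eq.~(\ref{k1}) some of them are negative, since $\Delta_i$ takes both signs. Nevertheless, for each $\Gamma>0$, Eq.~(\ref{slow}) gives a positive margin when $\gamma\neq1$ is close enough to $1$. Then $s_*>0$, and Result 4 supplies positive rates with the same sticking coefficient.

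\section{SUMMARY AND CONCLUSIONS}

The constraints that stability imposes beyond detailed balance have been analyzed for immobile and mobile adsorbates. Three situations appear.

(i) For immobile nearest neighbor kinetics on the hypercubic, honeycomb, bcc and diamond lattices, every positivity constraint is necessary. Any violation gives a growth rate proportional to the size of the system.

(ii) On the triangular lattice the constraints for one and five occupied neighbors can be relaxed, and the other five cannot. The answer thus differs between lattices of the same dimension.

(iii) For any finite range model, diffusion can produce a positive margin if and only if $S/(1-\theta)$ has a positive lower bound. The same condition decides whether the sticking coefficient can be realized with strictly positive rates.

The margin controls the relaxation spectrum. It does not exclude transient negative probabilities, nor does it bound transients far from equilibrium uniformly in $N$. The rates (\ref{repair}) are free of these problems, at the cost of a longer range, but they need not reproduce immobile desorption spectra. The exact margin at a finite hopping rate and the exact thresholds for $Q_1$ and $Q_5$ on the triangular lattice remain to be determined.

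\begin{thebibliography}{99}
\bibitem{Glauber} R. J. Glauber, J. Math. Phys. \textbf{4}, 294 (1963).
\bibitem{Kawasaki} K. Kawasaki, Phys. Rev. \textbf{145}, 224 (1966).
\bibitem{Kreuzer} H. J. Kreuzer and J. Zhang, Appl. Phys. A \textbf{51}, 183 (1990); H. J. Kreuzer, J. Chem. Phys. \textbf{104}, 9593 (1996).
\bibitem{Manzi} S. J. Manzi, R. E. Belardinelli, G. Costanza and V. D. Pereyra, arXiv:0802.2226.
\bibitem{Hard} S. J. Manzi, V. J. Huespe, R. E. Belardinelli and V. D. Pereyra, Phys. Rev. E \textbf{80}, 051112 (2009).
\bibitem{Huespe} V. J. Huespe, R. E. Belardinelli, V. D. Pereyra and S. J. Manzi, Physica A \textbf{488}, 162 (2017).
\bibitem{Godreche} C. Godr\`eche, arXiv:1302.5279.
\bibitem{Zelazo} D. Zelazo and M. B\"urger, arXiv:1408.2187.
\bibitem{Song} Y. Song, D. J. Hill and T. Liu, arXiv:1906.07632.
\bibitem{DSC} P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. \textbf{3}, 696 (1993).
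\bibitem{GW} S. W. Golomb and L. R. Welch, SIAM J. Appl. Math. \textbf{18}, 302 (1970).
\bibitem{LR} O. E. Lanford and D. Ruelle, Commun. Math. Phys. \textbf{13}, 194 (1969); H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions} (de Gruyter, Berlin, 1988), Chap.~15.
\bibitem{Georgii} H.-O. Georgii, \emph{Canonical Gibbs Measures}, Lecture Notes in Mathematics 760 (Springer, Berlin, 1979).
\bibitem{KL} C. Kipnis and C. Landim, \emph{Scaling Limits of Interacting Particle Systems} (Springer, Berlin, 1999).
\bibitem{Polya} G. P\'olya, Vierteljschr. Naturforsch. Ges. Z\"urich \textbf{73}, 141 (1928); V. Powers and B. Reznick, Trans. Amer. Math. Soc. \textbf{352}, 4677 (2000).
\end{thebibliography}

\end{document}
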